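\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{A Lyapunov function for zero-range processes with fast rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Andjel, Armend\'ariz and Jara that the nearest neighbour zero-range process on $\Z$ exists for non-decreasing rates of arbitrary growth. The proof consists of a drift inequality for an explicit function of the configuration. It applies to all finite range jumps on $\Z$, and it solves the martingale problem with no growth condition on the rates.
\end{abstract}

\section{Introduction}\label{sec:intro}

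In Spitzer's zero-range process \cite{S}, a lattice site holding $k$ particles expels one of them at rate $g(k)$, and the expelled particle takes one step of a random walk. When $g$ is unbounded and there are infinitely many particles, one has to exclude that infinitely many of them reach a site in finite time.

After the early constructions of Holley \cite{Ho} and Liggett \cite{L}, Andjel \cite{A} treated Lipschitz rates by controlling a weighted sum of the occupation numbers, in the manner of Liggett and Spitzer \cite{LS}. Bal\'azs, Rassoul-Agha, Sepp\"al\"ainen and Sethuraman \cite{BRSS} reached non-decreasing rates of exponential growth for totally asymmetric nearest neighbour jumps on $\Z$, working on the space $Y$ of configurations with bounded Ces\`aro means. Andjel, Armend\'ariz and Jara \cite{AAJ} removed both the growth condition and the total asymmetry: every nearest neighbour walk on $\Z$ and every non-decreasing $g$ give a Markov process on $Y$. This theorem is our main subject.

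The proof in \cite{AAJ} first constructs the process from translation invariant laws and shows that the usual product measures are invariant. It then couples the given process to a stationary one and follows, case by case, their largest discrepancy over intervals containing the origin. Two further arguments identify the martingales. For asymmetric walks, an auxiliary process with three kinds of particles is used. For exponentially bounded rates, a comparison with the totally asymmetric dynamics is combined with a large deviation estimate.

Here we replace these arguments by a computation of the drift of
\[
W(\eta)=\sum_{I\ni 0}\varepsilon^{|I|}\,b^{\eta(I)},
\]
where $I$ runs over finite intervals and $\eta(I)$ is the number of particles in $I$. A particle leaving a crowded site decreases $W$ on average, so the size of the jump rate at such a site does not matter. (If all steps of the walk have the same sign, $W$ needs a bounded correction factor.) No stationary process is needed. The computation is the same for all finite range walks on $\Z$, and it also bounds the expected number of jumps from a site. It therefore settles Problem~2 of \cite[\S6]{AAJ} for these walks, and answers the first question of Problem~3 there, on the integrated forward equation in the symmetric case. We also include a short, separate proof of the invariance of the product measures on $\Z^d$. We do not revisit the second construction of \cite[\S5]{AAJ}, which concerns rates of restricted growth.

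Several ingredients come from earlier work. Controlling an infinite system through an inequality $LV\le CV$ is the scheme of \cite{LS,A}. Exponentials of partial sums of occupation numbers were used by G\"artner \cite{G} for the exclusion process. The function $\log W$ is a smoothed form of the discrepancy of \cite{AAJ}, with a flat profile in place of the stationary process. A related observation in finite volume, that the highest column of the height function grows at a bounded rate, is in \cite[\S3.1]{BRSS}. From \cite{AAJ} we keep the monotone construction, the derivation of the Markov property from it, and the use of uniform integrability for the forward equation.

\section{Notation and results}\label{sec:results}

Let $X=\N_0^{\Z^d}$ and $\overline X=(\N_0\cup\{\infty\})^{\Z^d}$, with the product topology and the coordinatewise order, and let $X_f\subset X$ be the countable set of configurations with finitely many particles. We fix a probability distribution $p$ on $\Z^d$ and rates $g:\N_0\to[0,\infty)$ with
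\begin{equation}\label{rates}
0=g(0)\le g(1)\le g(2)\le\cdots,
\end{equation}
and we put $g(\infty)=\lim_k g(k)$. The formal generator is
\[
Lf(\eta)=\sum_{x\ne y}g(\eta(x))\,p(y-x)\big(f(\eta^{x,y})-f(\eta)\big),
\]
where $\eta^{x,y}$ results from moving one particle of $\eta$ from $x$ to $y$, and empty sites $x$ contribute nothing. On the configurations with $N$ particles, $L$ generates a Markov chain with total jump rate at most $Ng(N)$. Dynkin's formula thus applies to any function that is bounded on these configurations.

\medskip\noindent
{\it Graphical representation.} We use the Harris \cite{Ha} construction in the form given in \cite{AAJ}. The sites $x$ carry independent Poisson processes of atoms $(t,y,z)\in(0,\infty)^2\times\Z^d$, with intensity $dt\,dy\,p(z)$. Let $\mathcal F_t$ be generated by the atoms up to time $t$. A finite system $(\xi_t)$ \emph{uses} an atom $(t,y,z)$ of $x$ if $y\le g(\xi_{t-}(x))$, and it then moves a particle from $x$ to $x+z$. The expected number of atoms of $x$ with mark $z$ used by time $t$ is
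\begin{equation}\label{count}
p(z)\,E\int_0^t g(\xi_s(x))\,ds .
\end{equation}

Write $\Phi_{s,t}(\xi)$ for the state at time $t$ of the system started from $\xi\in X_f$ at time $s$. This map is increasing. Indeed, if $\xi\le\xi'$, an atom used by $\xi$ is used by $\xi'$, and an atom of $x$ can be used by $\xi'$ alone only when $\xi(x)<\xi'(x)$. We extend it to $\eta\in\overline X$ by
\[
\Phi_{s,t}(\eta)=\sup\{\Phi_{s,t}(\xi):\ \xi\in X_f,\ \xi\le\eta\}.
\]
The extension is jointly measurable in $\eta$ and the atoms, and its definition commutes with translations. If $\xi^n\in X_f$ and $\xi^n\uparrow\eta$, then each finite $\xi\le\eta$ lies below $\xi^n$ for large $n$, and so
\begin{equation}\label{cont}
\Phi_{s,t}(\xi^n)\uparrow\Phi_{s,t}(\eta).
\end{equation}
Given $\eta_0\in X$, let $\eta_0^n$ equal $\eta_0$ on $\Lambda_n=[-n,n]^d$ and vanish elsewhere, and set
\begin{equation}\label{process}
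\eta^n_t=\Phi_{0,t}(\eta^n_0),\qquad \eta_t=\lim_n\eta^n_t=\Phi_{0,t}(\eta_0).
\end{equation}
This is the process studied in \cite{AAJ}. Each of the three theorems below contains the theorem with the same number in the arXiv version of that paper.

When $g(1)>0$ and $g(\infty)=\infty$, we can define for every $\phi>0$ the product measure $\mu_\phi$ on $X$ whose marginals give $k$ a mass proportional to $\phi^k/(g(1)\cdots g(k))$. Under $\mu_\phi$ the variable $\eta(x)$ has a finite mean $\rho$, and $g(\eta(x))$ has mean $\phi$.

\begin{theorem}[Invariant measures]\label{t:inv}
Let $d\ge1$ and let $p$ be arbitrary. Assume \eqref{rates}, $g(1)>0$ and $g(\infty)=\infty$. If $\eta_0$ has law $\mu_\phi$ and is independent of the atoms, then $\eta_t$ has law $\mu_\phi$ for every $t\ge0$.
\end{theorem}

The main result concerns $d=1$ and the state space
\[
Y=\Big\{\eta\in X:\ \limsup_{n\to\infty}\frac1{2n+1}\sum_{|x|\le n}\eta(x)<\infty\Big\}.
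\]

\begin{theorem}\label{t:markov}
Suppose that $d=1$, that $p$ has finite range and that \eqref{rates} holds. For every $\eta_0\in Y$, almost surely $\eta_t\in Y$ for all $t\ge0$, and $(\eta_t,\,t\ge0)$ is a time-homogeneous Markov process on $Y$.
\end{theorem}

Its companion identifies $L$ as the generator. A function is called local if it depends on finitely many coordinates.

\begin{theorem}\label{t:mart}
In the setting of Theorem \ref{t:markov}, let $\eta_0\in Y$ and let $f$ be bounded and local.
\begin{itemize}
\item[i)] The process $M_t=f(\eta_t)-f(\eta_0)-\int_0^tLf(\eta_s)\,ds$ is a martingale, and the integrated forward equation holds:
\begin{equation}\label{integrated}
E[f(\eta_t)]=f(\eta_0)+\int_0^tE[Lf(\eta_s)]\,ds,\qquad t\ge0.
\end{equation}
\item[ii)] If $g(k)\le ce^{\theta k}$ for some $c,\theta>0$ and all $k$, then the forward equation holds:
\begin{equation}\label{forward}
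\frac{d}{dt}E[f(\eta_t)]=E[Lf(\eta_t)],\qquad t\ge0.
\end{equation}
\end{itemize}
\end{theorem}

In \cite{AAJ} the last two theorems are proved for nearest neighbour walks, and part i) requires in addition that the walk be asymmetric or that $g$ be exponentially bounded.

We prove Theorem \ref{t:inv} in \S\ref{sec:inv}, and Theorems \ref{t:markov} and \ref{t:mart} in \S\ref{sec:1d}. These two sections are independent, so a reader interested in the main result can go directly to \S\ref{sec:1d}. Some remaining questions are listed in \S\ref{sec:open}.

\section{Product initial distributions}\label{sec:inv}

As in \cite{AAJ}, we compare with periodic systems. Driving all of them by the same atoms makes the comparison pathwise.

\begin{proof}[Proof of Theorem \ref{t:inv}]
Let $\zeta^m$ be the process on $\Lambda_m$ that starts from $\eta_0^m$ and is driven by the atoms of the sites of $\Lambda_m$, with target sites reduced modulo $2m+1$. Let $p_m$ be its step distribution and $\pi$ its initial law. For $x\ne y$ and $\zeta(x)\ge1$ we have $\pi(\zeta^{x,y})g(\zeta(y)+1)=\pi(\zeta)g(\zeta(x))$. Hence the probability flows into and out of a state $\zeta$ both equal $(1-p_m(0))\pi(\zeta)\sum_xg(\zeta(x))$, and $\zeta^m$ is stationary.

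Fix $n$ and $t$. The process $\eta^n$ makes finitely many jumps during $[0,t]$, so it stays in $\Lambda_m$ for all large $m$. For such $m$ it coincides on $[0,t]$ with the periodic process started from $\eta^n_0$, which lies below $\zeta^m$. Therefore
\begin{equation}\label{liminf}
\eta_t(x)\le\liminf_m\zeta^m_t(x)\quad\text{a.s.}
\end{equation}
Fatou's lemma gives $E[\eta_t(x)]\le\rho$ and $E[g(\eta_t(x))]\le\phi$. Thus $u_n(x)=E\int_0^tg(\eta^n_s(x))\,ds$ increases to a limit $u\le\phi t$, which by translation invariance is the same for all $x$. Counting arrivals and departures with \eqref{count}, we find
\[
E[\eta^n_t(x)]+u_n(x)=\rho+\sum_yp(x-y)\,u_n(y),\qquad x\in\Lambda_n .
\]
By monotone convergence $E[\eta_t(x)]+u=\rho+u$. So $\eta_t(x)$ and $\zeta^m_t(x)$ have the same mean, and
\[
E\big|\eta_t(x)-\zeta_t^m(x)\big|=2E\big[(\eta_t(x)-\zeta^m_t(x))^+\big]\longrightarrow0
\]
by \eqref{liminf} and dominated convergence. The finite-dimensional distributions of $\eta_t$ are therefore those of $\mu_\phi$.
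\end{proof}

\section{Dimension 1, finite range jumps}\label{sec:1d}

From now on $d=1$ and $p(z)=0$ for $|z|>R$. The nearest neighbour case is $R=1$. If $p(0)=1$ nothing moves. Otherwise, discarding the atoms with mark $0$ and rescaling time, we may assume that $p(0)=0$. Let $p_+$ and $p_-=1-p_+$ be the probabilities of a step to the right and to the left.

The letter $I$ will denote a finite interval of $\Z$ that contains $0$, with $|I|$ sites and $\eta(I)=\sum_{x\in I}\eta(x)$ particles. For $b\ge2$ and $0<\varepsilon<1$ define
\[
W_I(\eta)=\varepsilon^{|I|}b^{\eta(I)},\qquad W(\eta)=\sum_{I}W_I(\eta),\qquad \eta\in\overline X.
\]
There are $m$ intervals $I$ with $|I|=m$, so $W\le b^N\sum_m m\varepsilon^m<\infty$ on the configurations with $N$ particles.

\begin{lemma}[Drift inequality]\label{l:drift}
For every $b\ge2$ and $0<\varepsilon<1$ there are a constant $C\ge0$ and a function $V$ on $X_f$ such that $W\le V\le2W$ and
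\begin{equation}\label{drift}
LV(\eta)\le CV(\eta)-\varepsilon g(\eta(0)),\qquad\eta\in X_f .
\end{equation}
\end{lemma}

\begin{proof}
Write $LV=\sum_xg(\eta(x))D_xV$, where the sum is over occupied sites and
\[
D_xV=\sum_zp(z)\big(V(\eta^{x,x+z})-V(\eta)\big).
\]
A jump multiplies $W_I$ by $b$ if the particle enters $I$, divides it by $b$ if the particle leaves $I$, and otherwise does not change it. We group the intervals by their left endpoint:
\[
W=\sum_{l\le0}A_l,\qquad A_l=\sum_{r\ge0}W_{[l,r]}.
\]
Consider a site $x<0$ with $\eta(x)=k\ge1$. A jump from $x$ to the left increases no $A_l$, and it divides $A_x$ by $b\ge2$. A jump from $x$ to the right can increase only the $A_l$ with $x<l\le x+R$, each by a factor of at most $b$. Since $A_x=\varepsilon^{l-x}b^{\eta(x)+\dots+\eta(l-1)}A_l$ for $x<l\le0$, these terms satisfy
\begin{equation}\label{gain}
b\sum_{x<l\le(x+R)\wedge0}A_l\le\kappa\, b^{-k}A_x,\qquad\text{where }\kappa=bR\varepsilon^{-R}.
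\end{equation}

\emph{Case 1: $p_+p_->0$.} Take $V=W$. For $x$ as above, \eqref{gain} gives
\[
D_xV\le\Big(\kappa b^{-k}-\frac{p_-}2\Big)A_x .
\]
The bracket is positive for only finitely many $k$, so its product with $g(k)$ is bounded above by a constant $C_1\ge0$. The sites $x<0$ therefore contribute at most $C_1\sum_{x<0}A_x\le C_1V$ to $LV$. By reflection, the sites $x>0$ contribute at most $C_2V$ for some $C_2\ge0$. Finally, a particle jumping from $0$ enters no interval $I$, and it lowers $W_{\{0\}}=\varepsilon b^{\eta(0)}$ by at least $\varepsilon$. So $D_0V\le-\varepsilon$ when $0$ is occupied, and \eqref{drift} follows.

\emph{Case 2: $p_+p_-=0$.} By reflection we may suppose that all jumps go to the right. Take
\[
V=\sum_{l\le0}\psi(\eta(l))A_l,\qquad \psi(k)=2-\frac1{k+1}\in[1,2).
\]
A jump from a site $x<0$ with $k$ particles lowers the term $l=x$ by at least $(\psi(k)-\psi(k-1))A_x$. The terms with $x<l\le x+R$ become at most $2bA_l$, and no other term increases. By \eqref{gain},
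\[
D_xV\le\Big(2\kappa b^{-k}-\frac1{k(k+1)}\Big)A_x .
\]
Again the bracket is positive for only finitely many $k$, so the sites $x<0$ contribute at most $CV$ for some $C\ge0$. A jump from $x\ge0$ increases no $W_I$ and no $\eta(l)$ with $l\le0$. If $x=0$, it lowers $\psi(\eta(0))W_{\{0\}}$ by at least $\varepsilon$. This proves \eqref{drift}.
\end{proof}

\begin{lemma}[Non-explosion]\label{l:bounds}
Let $\eta_0\in Y$. Almost surely $\eta_t\in Y$ for all $t\ge0$. Moreover, for all $x\in\Z$, $t\ge0$ and $b\ge2$,
\begin{equation}\label{moments}
E\int_0^tg(\eta_s(x))\,ds<\infty\qquad\text{and}\qquad\sup_{s\le t}E\big[b^{\eta_s(x)}\big]<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $\eta_0\in Y$ and $I\subset[-|I|,|I|]$, there is $K\ge0$ such that $\eta_0(I)\le K|I|$ for all $I$. Given $b\ge2$, choose $\varepsilon=b^{-K}/2$. Then $W(\eta_0)\le\sum_m m2^{-m}=2$. By Dynkin's formula and Lemma \ref{l:drift},
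\[
e^{-Ct}V(\eta^n_t)+\varepsilon\int_0^te^{-Cs}g(\eta^n_s(0))\,ds
\]
is a non-negative, right-continuous supermartingale, and its initial value is at most $4$. Taking expectations, and using the maximal inequality for such supermartingales, we get for $\lambda>0$
\[
E[W(\eta^n_t)]+\varepsilon E\int_0^tg(\eta^n_s(0))\,ds\le4e^{Ct},
\qquad
P\Big(\sup_{s\le t}W(\eta^n_s)>\lambda\Big)\le\frac{4e^{Ct}}{\lambda}.
\]
By monotone convergence both bounds hold with $\eta$ in place of $\eta^n$.

The second bound shows that almost surely $W(\eta_t)<\infty$ for all $t$. As $W_I\le W$, we then have
\[
\eta_t(I)\le|I|\log_b(1/\varepsilon)+\log_bW(\eta_t)\quad\text{for all }I,
\]
so $\eta_t\in Y$. The first bound gives \eqref{moments} for $x=0$, because $\varepsilon b^{\eta(0)}\le W(\eta)$. The other sites follow since both $Y$ and the construction are invariant under translations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:markov}]
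The process stays in $Y$ by Lemma \ref{l:bounds}. For $s\le t$ the finite configurations $\eta^n_s$ increase to $\eta_s$, so \eqref{cont} gives
\[
\eta_t=\lim_n\Phi_{s,t}(\eta^n_s)=\Phi_{s,t}(\eta_s)\quad\text{a.s.}
\]
Here $\eta_s$ is $\mathcal F_s$-measurable, while the random map $\Phi_{s,t}$ is independent of $\mathcal F_s$ and distributed as $\Phi_{0,t-s}$. This is the Markov property.
\end{proof}

\subsection{The martingales and the forward equation}

\begin{proof}[Proof of Theorem \ref{t:mart}]
The set of atoms of a site $x$ that $\eta^n$ uses by time $t$ increases with $n$. Its expected size is bounded in $n$, by \eqref{count} and \eqref{moments}, so almost surely it is eventually constant. The trajectory at $x$ is determined by its initial value and the atoms used within distance $R$ of $x$. Hence, almost surely, for every $t$ and every finite $B\subset\Z$ there is $n_0$ such that
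\begin{equation}\label{agree}
\eta^n_s(x)=\eta_s(x)\qquad\text{for all }x\in B,\ s\le t,\ n\ge n_0 .
\end{equation}
In particular the paths of $\eta$ are right-continuous with left limits, and at any fixed time they are almost surely continuous.

Let $B$ be the set of sites within distance $R$ of those on which $f$ depends. Then $Lf$ depends only on the coordinates in $B$, and both $|Lf(\eta^n_s)|$ and $|Lf(\eta_s)|$ are bounded by
\[
G_s=2\|f\|_\infty\sum_{x\in B}g(\eta_s(x)).
\]
By \eqref{moments}, $E\int_0^tG_s\,ds<\infty$. So \eqref{agree} and dominated convergence show that the $(\mathcal F_t)$-martingales
\[
f(\eta^n_t)-f(\eta^n_0)-\int_0^tLf(\eta^n_s)\,ds
\]
converge in $L^1$ to $M_t$ for each $t$. Thus $M$ is a martingale, and Fubini's theorem gives \eqref{integrated}.

Suppose now that $g(k)\le ce^{\theta k}$. The second bound in \eqref{moments}, with $b=\max(2,e^{2\theta})$, shows that $E[G_s^2]$ is bounded on bounded time intervals. On such intervals the variables $Lf(\eta_s)$ are therefore uniformly integrable. Since $s\mapsto Lf(\eta_s)$ is almost surely continuous at each fixed time, $E[Lf(\eta_s)]$ is continuous in $s$. Differentiating \eqref{integrated}, from the right at $t=0$, gives \eqref{forward}.
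\end{proof}

\section{Open problems}\label{sec:open}

The argument leaves the following questions unanswered.
\begin{enumerate}
\item In the setting of Theorem \ref{t:mart}, is \eqref{forward} true at every $t>0$ with no growth condition on $g$? From \eqref{integrated} we get it for almost every $t$.
\item Is there an analogue of Lemma \ref{l:drift} for $d\ge2$? Inequality \eqref{gain} uses that extending an interval to a nearby site adds a bounded number of sites, and this fails for boxes.
\end{enumerate}

\end{document}
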